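\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of the exponential Erd\H{o}s-Szekeres theorem for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2023, \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon proved that for $N=2^{n^{4+o(1)}}$, each $N\times N$ real matrix has an $n\times n$ submatrix whose rows and columns are all monotone. We give a short and elementary proof of this theorem, which already works for $N=2^{n^{3+o(1)}}$. It is a single doubling induction, whose step compares two independent random sets of columns.

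With a little more bookkeeping, the same step recovers their asymmetric result for matrices with $8n^2$ rows, and lowers the bound to $N=2^{n^{2+o(1)}}$.
\end{abstract}

\section{Introduction}

By the theorem of Erd\H{o}s and Szekeres \cite{ESz35}, a real sequence with more than $(n-1)^2$ terms has a monotone subsequence with $n$ terms. Fishburn and Graham \cite{FG93} extended this to arrays of any dimension, and this paper is about the 2-dimensional case. A real matrix is \emph{row-monotone} if its rows are all increasing or all decreasing, and it is \emph{monotone} if both it and its transpose are row-monotone. Let $M_2(n)$ be the least $N$ for which all $N\times N$ matrices have a monotone $n\times n$ submatrix.

Fishburn and Graham bounded $M_2(n)$ from above by a tower of height five, while a random matrix gives the lower bound $n^{n/2}$. Buci\'c, Sudakov and Tran \cite{BST} brought the upper bound down to $2^{2^{O(n)}}$; see Lichev \cite{L21} for a refinement, and Gir\~ao, Kronenberg and Scott \cite{GKS} for double-exponential bounds in all dimensions. The first single-exponential bound,
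$$M_2(n)\leq 2^{O(n^4(\log n)^2)},$$
is the main theorem of \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon \cite{CJRT}. Our aim is to give a simpler proof of it. The proof delivers the following stronger estimate.

\begin{theorem}\label{thm:main}
For all $n\geq 2$, we have $M_2(n)\leq 2^{O(n^3(\log n)^4)}$.
\end{theorem}

A pigeonhole argument from \cite{BST} reduces this to a statement about rows alone.

\begin{theorem}\label{thm:rows}
For all $n\geq 2$, there are $d=O(n^3\log n)$ and $N=2^{O(n^3(\log n)^4)}$ such that each $d\times N$ matrix has a row-monotone $n\times n$ submatrix.
\end{theorem}

The corresponding result in \cite{CJRT} is proved in three stages. One arranges a subsequence of the columns in a deep binary tree labeled with sign vectors, extracts a subtree whose labels are constant on each level, and applies a bipartite Ramsey lemma to these labels. We keep two underlying ideas of \cite{CJRT}: sets of columns are split according to one row at a time, and a structure is doubled by joining two separated copies of the same type. The three stages, however, can be dropped, for the following reasons.

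First, we look for the two copies in two \emph{independent} random sets of columns with the \emph{same distribution}. These have the same type with reasonable probability, and they are very unlikely to overlap in many rows. Hence no tree is needed to match the types. Second, we ignore the left-to-right order of the columns until the very end. The two copies can then be joined in whichever order suits most rows, so there are no signs to record.

Theorem \ref{thm:rows} has more rows than \cite[Theorem 1.2]{CJRT}, where $8n^2$ rows and $2^{O(n^4(\log n)^2)}$ columns are shown to suffice. This does no harm in Theorem \ref{thm:main}, but the number $8n^2$ is interesting in itself, since $2^{2^{n^{1-o(1)}}}$ columns are not enough when there are $\lfloor n^2/6\rfloor$ rows \cite[Theorem 1.3]{CJRT}. If we do record the signs, our method gives the asymmetric result too, with fewer columns.

\begin{theorem}\label{thm:few}
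For all $n\geq 2$, there is $N=2^{O(n^2(\log n)^6)}$ such that each $8n^2\times N$ matrix has a row-monotone $n\times n$ submatrix. Moreover, $M_2(n)\leq 2^{O(n^2(\log n)^6)}$.
\end{theorem}

This also improves the bound for lexicographic submatrices. A matrix is \emph{lex-monotone} if, after possibly transposing it and reversing the order of its rows or columns, its entries increase when read row by row. Define $L_2(n)$ like $M_2(n)$, but for lex-monotone submatrices of matrices with distinct entries. Since $L_2(n)\leq M_2(2n^2-5n+4)$ by \cite{FG93}, Theorem \ref{thm:few} gives $L_2(n)\leq 2^{O(n^4(\log n)^6)}$, in place of the bound $2^{O(n^8(\log n)^2)}$ from \cite{CJRT}.

Section \ref{sect:prelim} contains the lemma on random sets of columns. Theorem \ref{thm:rows} is proved in Section \ref{sect:rows}, and Theorem \ref{thm:main} in Section \ref{sect:main}; the only result we quote in these proofs is the Erd\H{o}s-Szekeres theorem. Section \ref{sect:few}, which is not needed for Theorem \ref{thm:main}, proves Theorem \ref{thm:few}.

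\section{Preliminaries}\label{sect:prelim}

Logarithms are to base 2, and monotone sequences may have equal terms. When looking for a row-monotone submatrix, we assume that the entries within each row are distinct. This is no loss, as ties can be broken by a perturbation that preserves all strict inequalities.

For nonempty sets of columns $P$ and $Q$, write $P<_i Q$ if, in row $i$, all entries in the columns $P$ are smaller than all entries in the columns $Q$. Row $i$ \emph{separates} $P$ and $Q$ if $P<_i Q$ or $Q<_i P$.

The random set in the next proof is a cell of a multiway version of Bentley's $k$-d tree \cite{B75}. The closest earlier statement is \cite[Lemma 4.1]{CJRT}, which finds two large sets separated by every row, but has no control over their colors.

\begin{lemma}\label{lemma:separate}
Let $d,\ell,q,K,M$ be positive integers with
\begin{equation}\label{equ:condition}
q\binom{d}{\ell}\left(\frac{2}{K}\right)^{\ell}<1.
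\end{equation}
Let $X$ be a set of $K^dM$ columns of a matrix with $d$ rows, and color the $M$-element subsets of $X$ with at most $q$ colors. Then there are $M$-element sets $P,Q\subset X$ of the same color such that fewer than $\ell$ rows fail to separate $P$ and $Q$.
\end{lemma}

\begin{proof}
Let $P_0=X$. For $i=1,\dots,d$, sort $P_{i-1}$ by the entries in row $i$, cut it into $K$ consecutive blocks of equal size, and let $P_i$ be a uniformly random block. Let $Q_0,\dots,Q_d$ be an independent copy of this process, and put $P=P_d$ and $Q=Q_d$. These are independent, identically distributed $M$-element sets, so by the Cauchy-Schwarz inequality they have the same color with probability at least $1/q$.

Let $E_i$ be the event that row $i$ does not separate $P_i$ and $Q_i$, and condition on the first $i-1$ steps of both processes. In row $i$, the blocks of $P_{i-1}$ span $K$ disjoint closed intervals, and so do the blocks of $Q_{i-1}$. If two intervals meet, then one contains the left endpoint of the other, and each of the $2K$ left endpoints lies in at most one interval of the other family. So at most $2K$ of the $K^2$ pairs of intervals meet, and $E_i$ has conditional probability at most $2/K$.

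The events $E_1,\dots,E_{i-1}$ are determined by the first $i-1$ steps, so any $\ell$ given events among $E_1,\dots,E_d$ occur together with probability at most $(2/K)^{\ell}$. By the union bound and (\ref{equ:condition}), the probability that at least $\ell$ of them occur is less than $1/q$. Hence in some outcome $P$ and $Q$ have the same color and fewer than $\ell$ of the events occur. Whenever $E_i$ does not occur, row $i$ separates $P\subset P_i$ and $Q\subset Q_i$.
\end{proof}

\section{Row-monotone matrices --- Proof of Theorem \ref{thm:rows}}\label{sect:rows}

Given a set $R$ of rows, an \emph{$R$-chain} is a set of columns that can be listed, not necessarily from left to right, so that every row in $R$ increases along the list. We repeatedly double the size of a chain, keeping almost half of the rows each time.

\begin{proof}[Proof of Theorem \ref{thm:rows}]
Let
$$k=\lceil 2\log n\rceil,\qquad r_j=(k+1-j)2^{k-j}n\quad (0\leq j\leq k),\qquad d=r_0,\qquad K=d^{k+3},$$
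and $N=K^{dk}$. Then $d=O(n^3\log n)$ and $\log N=dk(k+3)\log d=O(n^3(\log n)^4)$. Fix a $d\times N$ matrix. We show the following by induction on $j=0,\dots,k$.
\begin{center}
\emph{Every set of $K^{dj}$ columns contains an $R$-chain of size $2^j$, for some set $R$ of $r_j$ rows.}
\end{center}

For $j=0$, a single column is a chain for all $d$ rows. Suppose that the statement holds for some $j<k$, and let $X$ be a set of $K^{d(j+1)}$ columns. Color each subset of $X$ of size $M=K^{dj}$ with a set $R$ that the induction hypothesis provides for it. Put $\ell=2^{k-j}n$, so that $r_j\leq (k+1)\ell$ and $r_j-\ell=2r_{j+1}$. There are at most $q=d^{(k+1)\ell}$ colors, and
$$q\binom{d}{\ell}\left(\frac{2}{K}\right)^{\ell}\leq \left(\frac{2d^{k+2}}{K}\right)^{\ell}=\left(\frac{2}{d}\right)^{\ell}<1.$$
Thus Lemma \ref{lemma:separate} gives $P,Q\subset X$ with the same color $R$, which are separated by at least $2r_{j+1}$ rows of $R$. After possibly exchanging $P$ and $Q$, there is a set $R'\subset R$ of $r_{j+1}$ rows with $P<_i Q$ for all $i\in R'$. An $R$-chain of size $2^j$ in $P$, followed by one in $Q$, is then an $R'$-chain of size $2^{j+1}$. This completes the induction.

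For $j=k$, we obtain a set $R$ of $n$ rows and an $R$-chain $C$ of size $2^k\geq n^2$. By the Erd\H{o}s-Szekeres theorem, the first row of $R$, read from left to right, is monotone on some $n$ columns of $C$. All rows of $R$ order $C$ in the same way, so these $n$ columns and the rows $R$ form a row-monotone submatrix.
\end{proof}

\section{Monotone matrices --- Proof of Theorem \ref{thm:main}}\label{sect:main}

It remains to take care of the columns. The argument for this is due to Buci\'c, Sudakov and Tran \cite{BST}, and is also the last step in \cite{CJRT}.

\begin{lemma}\label{lemma:columns}
If each $d\times N$ matrix has a row-monotone $n\times n$ submatrix, then each $d^2\times 2d^{2d}N$ matrix has a monotone $n\times n$ submatrix. In particular, $M_2(n)\leq 2d^{2d}N$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s-Szekeres theorem, each column is monotone on some $d$ rows. There are at most $2\binom{d^2}{d}\leq 2d^{2d}$ possibilities for these rows and the direction, so some $N$ columns share both. This gives a $d\times N$ submatrix whose columns are all increasing or all decreasing, and any row-monotone submatrix of it is monotone.
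\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lemma:columns} with $d$ and $N$ from Theorem \ref{thm:rows}, and note that $2d^{2d}=2^{O(n^3(\log n)^2)}$.
\end{proof}

\section{Matrices with $8n^2$ rows --- Proof of Theorem \ref{thm:few}}\label{sect:few}

To save rows, we postpone the decision of which rows to keep, and record instead what each row does at each doubling. Throughout this section, let
$$d=8n^2,\qquad k=\lceil\log n\rceil,\qquad t=2k^2,\qquad K=2^{4t^2+1},\qquad N=K^{2dt},$$
and fix a $d\times N$ matrix. Note that $\log N=O(n^2(\log n)^6)$. Rows are now always read from left to right. The following notion plays the role of the layered trees of \cite{CJRT}.

\begin{definition}
A $d\times j$ matrix $S$ with entries in $\{+,-,0\}$ is a \emph{pattern} of a set $X$ of columns if each $Z\subset [j]$ has a \emph{witness}, that is, a set $C\subset X$ of size $2^{|Z|}$ with the following property for every $i\in [d]$. If $S(i,z)=+$ for all $z\in Z$, then row $i$ is increasing on $C$, and if $S(i,z)=-$ for all $z\in Z$, then row $i$ is decreasing on $C$.
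\end{definition}

\begin{lemma}\label{lemma:pattern}
For $j=0,\dots,t$, every set $X$ of $K^{2dj}$ columns has a $d\times j$ pattern with at most $jd/(2t)$ zeros.
\end{lemma}

\begin{proof}
For $j=0$, take the empty matrix. Suppose that the lemma holds for some $j<t$, and let $|X|=K^{2d(j+1)}$. Color each subset of $X$ of size $M=K^{2dj}$ with a pattern given by the induction hypothesis; this takes at most $q=3^{dj}$ colors. Append $d$ copies of the row $(1,2,\dots,N)$ to the matrix, and let $\ell=\lceil d/(2t)\rceil$. As
$$q\binom{2d}{\ell}<4^{dt}\leq 2^{4t^2\ell}=\left(\frac{K}{2}\right)^{\ell},$$
Lemma \ref{lemma:separate} applies to the resulting $2d$ rows. It gives $P,Q\subset X$ with the same color $S$ such that at most $\ell-1<d/(2t)$ rows fail to separate them. In particular, one of the appended rows separates them, so we may assume that $P$ lies entirely to the left of $Q$.

Extend $S$ by a new column, whose $i$-th entry is $+$ if $P<_i Q$, is $-$ if $Q<_i P$, and is $0$ otherwise. This adds fewer than $d/(2t)$ zeros. The result is a pattern of $X$: if $C\subset P$ and $C'\subset Q$ are witnesses for $Z\subset [j]$, then $C$ is still a witness for $Z$, and $C\cup C'$ is a witness for $Z\cup\{j+1\}$.
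\end{proof}

We finish with the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, used as in \cite[Lemma 2.4]{CJRT}.

\begin{proof}[Proof of Theorem \ref{thm:few}]
By Lemma \ref{lemma:pattern}, the set of all columns has a $d\times t$ pattern $S$ with at most $d/2$ zeros, so at least $4n^2$ rows of $S$ have no zero. Such a row, with $a$ entries equal to $+$, is constant on $\binom{a}{k}+\binom{t-a}{k}\geq 2\binom{t/2}{k}$ of the $k$-element sets $Z\subset [t]$, by convexity. Also,
$$\frac{\binom{t/2}{k}}{\binom{t}{k}}\geq 2^{-k}\prod_{h=0}^{k-1}\left(1-\frac{2h}{t}\right)\geq 2^{-k}\left(1-\frac{k(k-1)}{t}\right)\geq 2^{-k-1}>\frac{1}{4n}.$$
By averaging, there is a $k$-element set $Z$ on which at least $4n^2\cdot 2/(4n)=2n$ of these rows are constant, and $n$ of them have the same sign on $Z$. These $n$ rows, together with $n$ of the $2^k$ columns of a witness for $Z$, form a row-monotone submatrix. The bound on $M_2(n)$ now follows from Lemma \ref{lemma:columns}, since $2d^{2d}=2^{O(n^2\log n)}$.
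\end{proof}

\end{document}
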